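# FINITENESS AND GROWTH OF THE SEMICLASSICAL INSTANTON MEASURE ON CLOSED FOUR-MANIFOLDS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(X,g)$ be a closed, connected, oriented, $C^\infty$ Riemannian four-manifold, and let $G$ be a compact, simple, simply-connected Lie group with dual Coxeter number $h$. For $k\ge1$, let $M_k^*$ be the moduli space of anti-self-dual $G$-connections of charge $k$ with finite stabiliser. Put $\Delta_A^0=d_A^*d_A$ and $\Delta_A^+=2d_A^+(d_A^+)^*$. Where $\Delta^+_A$ is invertible, $M_k^*$ carries the *semiclassical*, or *one-loop*, measure
$$
d\mu=T(A)\,dV,\qquad T(A)=\left(\frac{\det\Delta_A^0}{\det\Delta_A^+}\right)^{1/2}.\tag{1.1}
$$
Here $dV$ is the volume element of the $L^2$ metric and the determinants are zeta-regularised [Sc], [G-P]. Up to a normalising factor exponential in $k$, the number $Z_k=\mu(M_k^*)$ is the $k$-instanton term of the Yang–Mills partition function. In this article we study whether these integrals, and their sum over $k$, converge.

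**(a) Main results.** Groisser and Parker proved that $Z_1$ is finite for $\mathrm{SU}(2)$ on the four-sphere [G-P]. Control of all the $Z_k$, and of their sum in a large volume, has been sought since the late 1970s. We prove the following. Set $b=11h/3$, and let $s_g$ and $W^+$ be the scalar curvature and the self-dual Weyl curvature.

**Theorem 1.1.** *Suppose that $\frac13s_g-2W^+$ is everywhere positive definite, as it is on the round four-sphere. Then $Z_k$ is finite for every $k\ge1$. There are positive constants $c,C,k_0$, depending only on $(X,g)$ and $G$, such that*
$$
Z_k\le C^kk^{-bk/4}\quad(k\ge1),\qquad Z_k\ge c^kk^{-bk/4}\quad(k\ge k_0).
$$

The hypothesis also holds on $\overline{\mathbb{CP}}{}^2$, on $S^3\times S^1$, and on every anti-self-dual manifold of positive scalar curvature. Define $Z(\Lambda)=1+\sum_{k\ge1}\Lambda^{bk}Z_k$. Replacing $g$ by $\Lambda^2g$ multiplies $Z_k$ by $\Lambda^{bk}$ and by a power of $\Lambda$ independent of $k$. Thus $\Lambda\to\infty$ is the infinite-volume limit, and the volume is proportional to $\Lambda^4$.

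**Corollary 1.2.** *Under the hypothesis of Theorem 1.1, $Z$ is an entire function of $\Lambda^b$, of order $12/(11h)$. For large $\Lambda$, both $\log Z(\Lambda)$ and the mean charge $Z(\Lambda)^{-1}\sum k\Lambda^{bk}Z_k$ lie between two positive multiples of $\Lambda^4$.*

So the exact instanton gas has bounded free energy per unit volume, with no cut-off on the sizes of the instantons.

Theorem 1.1 is a special case of a result for arbitrary four-manifolds. For $\kappa>0$, let $M_k^\kappa\subset M_k^*$ be the set on which $\Delta_A^+\ge e^{-\kappa k}$. Let $\rho_A=|F_A|^2/8\pi^2$, and measure its concentration by
$$
\operatorname{Ent}(A)=\frac14\int_X\rho_A\log_+(\rho_A/k).
$$

**Theorem 1.3.** *Let $(X,g)$ be any closed, connected, oriented Riemannian four-manifold, and let $\kappa>0$ and $0\le\theta<b-4$. There are positive constants $c,C,k_0$ such that*

(a) $\displaystyle\int_{M_k^\kappa}e^{\theta\operatorname{Ent}(A)}\,d\mu\le C^kk^{-bk/4}$ *for all $k\ge1$;*

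(b) $\mu(M_k^\kappa)\ge c^kk^{-bk/4}$ *for all $k\ge k_0$.*

We do not prove that $\Lambda^{-4}\log Z(\Lambda)$ has a limit. On a general four-manifold we make no claim about the nearly obstructed connections outside $M_k^\kappa$.

**(b) History.** 't Hooft computed the measure for one instanton of size $\lambda$ on $\mathbb R^4$ and found a multiple of $\lambda^{b-5}d\lambda\,d^4x$ [tH]. Its divergence at large $\lambda$ is the infrared problem of instanton calculus. Its behaviour at small $\lambda$ accounts for the range of $\theta$ above. Multi-instanton determinants and measures were studied in [B-F-S-T] and by Osborn [O], who gave the full two-instanton measure. Mansfield discusses convergence for $k\le2$ [Ma]. Dorey, Khoze and Mattis explain why this programme remained unfinished [D-K-M]. We know of no earlier proof that $Z_k$ is finite on $S^4$ for general $k$.

For the two-dimensional $\mathbb{CP}^1$ model, the analogous sum can be evaluated, and the infrared divergences of its terms disappear in the sum [F-F-S], [B-L]; see also [N]. In four dimensions, (1.1) is the exact instanton measure of self-dual Yang–Mills theory [L-P-R]. Hayashi and Ünsal recently found an extensive free energy in a supersymmetric version of that theory, in which the determinants cancel and localisation applies [H-U]. They leave open the theory with the determinants restored.

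Without the factor $T$, finiteness for each fixed $k$ was proved by Feehan [F] for $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$, generic metrics, and suitable topological hypotheses. We use the technique of Taubes [T88] and Feehan [F] of sorting connections by the centres and scales of their bubbles, and resolving the bubbles by a conformal change of metric. Our constants must be uniform in $k$, so we estimate volumes without gluing maps.

**(c) Outline and strategy.** A connection whose charge is spread evenly over $X$ varies on a length scale $\ell\approx k^{-1/4}$. Each unit of charge should contribute $\ell^{4h}$ to the volume and $\ell^{-h/3}$ to $T$, which gives $\ell^{bk}$ in all.

*(i) Bubbles.* In Chapter 3 we divide the moduli space into classes. On each class the curvature is bounded with respect to one conformal metric $\tilde g$. The volume $n$ of $\tilde g$ is at most a multiple of $k$ plus a multiple of the total length of the necks. We can afford losses of the form $e^{\varepsilon n+C_\varepsilon k}$, with $\varepsilon$ arbitrarily small. In Chapter 4 we compare $\mu$ with the $L^2$ volume defined by $\tilde g$. A bubble of size $s$ gains almost a factor $(s/\ell)^b$, which outweighs its $(\ell/s)^4$ possible positions.

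*(ii) Degree.* In Chapter 5 we bound that volume by counting intersections of the moduli space with affine subspaces. The anti-self-duality equation is quadratic, so its linearisation on such a subspace is singular at the midpoint of any two solutions. The determinants at the midpoints therefore form a diagonal matrix. They are also values of a bounded holomorphic function, and this limits the size of the matrix. The diagonal property is that of the classical Bezoutian [S-S].

*(iii) The lower bound.* In Chapter 6 we glue in many small instantons whose curvature vanishes at the gluing point. They create a spectral gap much larger than the error in the equation.

## 2. Preliminaries

Our references for gauge theory are [D-K] and [F-U]. We normalise the inner product on $\mathfrak g$ by $|\xi|^2=-(2h)^{-1}\operatorname{tr}(\operatorname{ad}\xi)^2$, so that $\int_X\rho_A=k$. The *charge* of a subset of $X$ is the integral of $\rho_A$ over it. The product connection is denoted by $\Theta$.

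For an anti-self-dual connection $A$, let $D_A=(d_A^*,\sqrt2\,d_A^+)$ act on $\operatorname{ad}P$-valued one-forms. Its index is $d=4hk-(1-b_1+b^+)\dim G$, and
$$
\Delta_A:=D_AD_A^*=\Delta_A^0\oplus\Delta_A^+=\nabla_A^*\nabla_A+\bigl(0\oplus(\tfrac13s_g-2W^+)\bigr).\tag{2.1}
$$
Where $\Delta_A$ is invertible, the moduli space is an orbifold of dimension $d$. We integrate over its underlying space. The $L^2$ metric is the quotient norm on $\ker d_A^+/\operatorname{im}d_A$.

Let $p_t$ be the scalar heat kernel. Kato's inequality gives [H-S-U]
$$
|e^{-t\Delta_A}(x,y)|\le e^{Ct}p_t(x,y).\tag{2.2}
$$
Two consequences hold uniformly in $A$ and $k$. First, the kernel of $f(\Delta_A)$ is bounded if $|f(\lambda)|\le e^{-\lambda/2}$. Second,
$$
\operatorname{tr}\mathbf 1_{\Delta_A\le t}(x,x)\le C(1+t)^2.\tag{2.3}
$$
We call an eigenvalue of $\Delta_A$ *low* if it is at most $1$. By (2.3), the number of low eigenvalues is bounded.

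Constants $c,C>0$ may depend on $X,g,G,\kappa$ and on two numbers $\beta,\gamma\in(\frac12,1)$, which are chosen in §6.3. Further dependence is shown by subscripts. Constants never depend on $k$, on $A$, or on the configuration $\mathbf p$ introduced below. For $x,\varepsilon>0$ and integers $y\ge1$, we shall often use
$$
(x/y)^y\le x^y/y!\le\varepsilon^{-y}e^{\varepsilon x}.\tag{2.4}
$$

## 3. Scale functions and necks

**3.1. Centres and scales.** Put $\ell=\ell_0k^{-1/4}$. Here $\ell_0\le1$ is fixed, is small compared with the injectivity radius, and satisfies $2\ell_0^4\le\operatorname{Vol}X$.

**Lemma 3.1.** *If $s\le\ell_0$ and $B(y,s)$ has charge less than $\gamma$, then $|F_A(y)|\le Cs^{-2}$.*

*Proof.* Otherwise, take a sequence of counterexamples and rescale each about a maximum point of $(s-\operatorname{dist}(y,\cdot))^2|F_A|$ in $B(y,s)$. The limit is a non-flat anti-self-dual connection on $\mathbb R^4$ of charge at most $\gamma<1$. It extends over $S^4$ by removal of singularities [U], so its charge is a positive integer. This is a contradiction. $\square$

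For $j\ge0$, fix a maximal $2^{-j-1}\ell$-separated set $X_j\subset X$. It has at most $C2^{4j}k$ points. A *configuration* $\mathbf p$ is a finite set of disjoint balls $B(x_i,s_i)$, where $s_i=2^{-j_i}\ell$ and $x_i\in X_{j_i}$. Put
$$
J=\sum_i\log(\ell/s_i),\qquad r_0(x)=\min\Bigl\{\ell,\ \min_i\bigl(s_i+\operatorname{dist}(x,x_i)\bigr)\Bigr\}.
$$
For every $\varepsilon>0$,
$$
\sum_{\mathbf p}e^{-(4+\varepsilon)J}\le\prod_{j\ge0}\bigl(1+2^{-(4+\varepsilon)j}\bigr)^{\#X_j}\le e^{C_\varepsilon k}.\tag{3.1}
$$
The function $r_0$ is $1$-Lipschitz, so we can choose a smooth function $r$ with $\frac12r_0\le r\le r_0$ and $|\nabla^jr|\le C_jr^{1-j}$. Let $M(\mathbf p)$ be the set of $[A]\in M_k^\kappa$ such that each ball of $\mathbf p$ has charge at least $\gamma$, and
$$
|F_A|\le C_0r^{-2}\quad\text{on }X.\tag{3.2}
$$

**Lemma 3.2.** *If the constant $C_0$ is large enough, the sets $M(\mathbf p)$ cover $M_k^\kappa$.*

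*Proof.* Given $A$, only finitely many balls $B(x,2^{-j}\ell)$ with $x\in X_j$ have charge at least $\gamma$. Go through them in order of increasing radius, and keep each ball which is disjoint from those already kept. This defines $\mathbf p$.

Given $y$, choose $s=2^{-j}\ell$ with $r_0(y)/8\le s<r_0(y)/4$. Then $B(y,s/2)\subset B(x,s)$ for some $x\in X_j$. If $B(x,s)$ had charge at least $\gamma$, it would meet a ball of $\mathbf p$ of radius at most $s$. This would give $r_0(y)\le4s$, which is false. Now apply Lemma 3.1 to $B(y,s/2)$. $\square$

Until the end of Chapter 5, we fix $\mathbf p$ and consider $[A]\in M(\mathbf p)$. In particular, $\mathbf p$ has at most $2k$ balls. Define
$$
\tilde g=r^{-2}g,\qquad n=\operatorname{Vol}(X,\tilde g),\qquad \sigma=\log(\ell/r)\ge0,\qquad S=\int_X\sigma\rho_A .
$$
Integration in polar coordinates about the points $x_i$ gives
$$
2k\le n\le C(k+J),\qquad \int_X\sigma^2\le C.\tag{3.3}
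$$
Since $r\le2s_i$ on $B(x_i,s_i)$, and $\rho_A\le Cke^{4\sigma}$, we also have
$$
S\ge\gamma J-Ck,\qquad \operatorname{Ent}(A)\le S+Ck.\tag{3.4}
$$
The metric $\tilde g$ has uniformly bounded geometry of all orders. By (3.2) and elliptic regularity, the curvature of $A$ and each of its covariant derivatives are uniformly bounded with respect to $\tilde g$.

**Notation.** We write $u\preceq v$ if, for every $\varepsilon>0$, there is a constant $C_\varepsilon$ such that $u\le e^{\varepsilon n+C_\varepsilon k}v$. For example, $n^C\preceq1$.

**3.2. Necks.** Let $R\ge1$. We call $x$ an *$R$-neck point* of $A$ if there is a point $p$, at a distance $s\in(0,e^{-R}\ell]$ from $x$, such that the annulus $e^{-R}s<\operatorname{dist}(\cdot,p)<e^Rs$ has charge at most $1/R$, and on this annulus
$$
\tfrac14\operatorname{dist}(\cdot,p)\le r\le2\operatorname{dist}(\cdot,p).
$$
In the metric $\tilde g$, the annulus is uniformly bi-Lipschitz to $S^3\times(-R,R)$.

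**Lemma 3.3.** *The points which are not $R$-neck points have $\tilde g$-volume at most $C_Rk$.*

*Proof.* Put $K=10e^R$. We discard a point $x$ in each of the following cases:

1. $r_0(x)\ge\ell/K$.
2. The minimum defining $r_0(x)$ is attained by a ball with $s_i\ge r_0(x)/K$.
3. The ball $B(x,Kr_0(x))$ contains two centres at least $r_0(x)/K$ apart.

The first set has $\tilde g$-volume at most $CK^4k$. In the second case $\operatorname{dist}(x,x_i)\le Ks_i$ and $r(x)\ge s_i/2$, so each ball of $\mathbf p$ contributes at most $CK^4$.

For the third set, embed $X$ in a Euclidean space and translate the dyadic grid at random. Let $N_j$ be the number of cubes of side $2^{-j}$ which contain a centre. Then $N_j$ is non-decreasing in $j$, and $N_j\le2k$. There is an integer $u=u(K)$ with the following property. If $x$ is in the third set and $2^{-j}\le r_0(x)<2^{1-j}$, then, with probability at least $\frac12$, the cube of side $2^{u-j}$ containing $x$ contains two occupied cubes of side $2^{-u-j}$. There are at most $N_{j+u}-N_{j-u}$ cubes of this kind. In each of them, the points $x$ in question have $\tilde g$-volume at most $C_K$. Taking expectations and summing over $j$ gives the bound $C_Kk$.

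For a remaining point $x$, let $p$ be a centre attaining the minimum in $r_0(x)$. Every other centre is either within $r_0(x)/K$ of $p$ or outside $B(x,Kr_0(x))$. This gives the stated bounds on $r$. The annulus lies within $\tilde g$-distance $CR$ of $x$. By Fubini's theorem, its charge has integral at most $C_Rk$ with respect to the $\tilde g$-volume in $x$. Chebyshev's inequality completes the proof. $\square$

**3.3. The rescaled Laplacian.** Let $0<\nu_1\le\nu_2\le\cdots$ be the eigenvalues of $d_A^*d_A$ on sections of $\operatorname{ad}P$, formed with the metric $\tilde g$.

**Lemma 3.4.** *With norms and mean values defined by $\tilde g$, the following hold.*

(a) $\|u-\bar u\|_{L^2}\le Cn\|du\|_{L^2}$ *for functions $u$.*

(b) $\nu_j^{1/2}\ge c\min\{j/n,1\}$ *for $j\ge C$.*

*Proof.* Cover $X$ with bounded overlap by balls of a fixed small radius. Their number is comparable to $n$. If two balls are joined by a chain of $R$ distinct balls, the mean values of $u$ on them differ by at most $C\sqrt R\,\|du\|_{L^2}$. This gives (a).

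Let $\nu\le1$, and let $\xi$ be a unit vector in the span of the eigensections with $\nu_j\le\nu$. Any ball belongs to a connected family of $R\approx\min\{\nu^{-1/2},n\}$ balls. On one member of the family, $|\xi|$ has mean at most $CR^{-1/2}$. By Kato's inequality and the preceding paragraph, the integral of $|\xi|^2$ over the given ball is at most
$$
C(R^{-1}+R\nu)\le C(\sqrt\nu+1/n).
$$
The same bound holds for $(d_A^*d_A)^j\xi$, so elliptic estimates give it for $|\xi(x)|^2$. Summing over an orthonormal basis and integrating, we find that the span has dimension at most $C(1+n\sqrt\nu)$. This is (b). $\square$

For a small constant $c_1$, to be fixed in §4.3, put
$$
\omega(A)=\prod_{\nu_j\le c_1n^{-3}}\nu_j^{1/2}.
$$
Lemma 3.4(b) and (2.4) show that, for all $N\ge0$ and $0<\varepsilon<1$,
$$
\omega(A)\le n^C(C/\varepsilon)^Ne^{\varepsilon n}\prod_{j\le N}\nu_j^{1/2}.\tag{3.5}
$$

## 4. Determinants and volume elements

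In this Chapter we compare $d\mu$ with the volume element $d\tilde V$ of the $L^2$ metric defined by $\tilde g$. Operators and norms are defined by $g$ unless we say otherwise.

**4.1. Heat kernels.** Put $q_A(t,x)=\operatorname{tr}e^{-t\Delta_A^+}(x,x)-\operatorname{tr}e^{-t\Delta_A^0}(x,x)$. Define a one-form $Y_A(t,x)$ by requiring that
$$
\operatorname{tr}\bigl([D_A,f]D_A^*e^{-t\Delta_A}\bigr)(x,x)=\langle df,Y_A(t,x)\rangle
$$
for all functions $f$. Let $q=q_A-q_\Theta$ and $Y=Y_A-Y_\Theta$.

**Lemma 4.1.** *For every $\varepsilon>0$,*
$$
\int_X\int_0^1\Bigl(t^{-1}\bigl|q+\tfrac h3\rho_A\mathbf 1_{t\le r^2}\bigr|+r^{-1}|Y|\Bigr)dt\le\varepsilon n+C_\varepsilon k.
$$

*Proof.* **Step 1.** *Times $t\le r(x)^2$.* After rescaling by $r(x)$, the metric and the connection have bounded geometry near $x$. The local heat expansion therefore holds with a uniform remainder [C-G-T], [Gi]. Its coefficients are universal polynomials in the curvatures and their covariant derivatives.

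Terms linear in $F_A$ or its derivatives have zero trace. The first term in $\operatorname{tr}e^{-t\Delta^0_A}(x,x)$ which involves $F_A$ is
$$
\frac1{192\pi^2}\sum_{\mu,\nu}\operatorname{tr}(\operatorname{ad}F_{\mu\nu})^2=-\frac h6\rho_A.
$$
For $\Delta_A^+$ it is three times this. In $Y_A$, the coefficients of $t^{-2}$ and $t^{-1}$ have weights one and three, where curvature has weight two. They are thus at most linear in $F_A$, and they cancel in $Y$. Hence
$$
|q+\tfrac h3\rho_A|\le Ctr^{-6},\qquad |Y|\le Cr^{-5}.
$$

**Step 2.** *Times $r(x)^2\le t\le1$.* By (2.2), and interior parabolic estimates on $B(x,r(x)/2)$, we have $|q|\le Ct^{-2}$ and $|Y|\le Cr^{-1}t^{-2}$. Together with Step 1, this bounds the inner integral by $Cr^{-4}$. Moreover, for $0<\eta<1$, the times outside $[\eta r^2,\eta^{-1}r^2]$ contribute at most $C\eta r^{-4}$.

**Step 3.** *Neck points.* We claim that, given $\eta$, there is an $R$ such that
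$$
r^4\rho_A+r^4|q|+r^5|Y|\le\eta^2\qquad(\eta r^2\le t\le\eta^{-1}r^2)
$$
at every $R$-neck point. Take any sequence of connections with $R$-neck points $x$, where $R\to\infty$, and rescale by $r(x)$. After passing to a subsequence and changing gauge, the metrics and connections converge smoothly on compact subsets of $\mathbb R^4\setminus\{p\}$. The limits are the Euclidean metric and a flat connection, which must be trivial.

Let $\psi$ be a test section supported near $x$. By (2.2), the sections $e^{-t\Delta_A}\psi$ are uniformly bounded on bounded time intervals, and differ from $\psi$ by $O(t)$. Any limit is a bounded solution of the heat equation away from $p$, with initial value $\psi$. The singularity at $p$ is removable, so the limit is the Euclidean solution. By interior estimates, the heat kernels converge smoothly near $(x,x)$ to the Euclidean heat kernel. The same is true for $\Theta$, and the claim follows.

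Thus the inner integral is at most $C\eta r^{-4}$ at $R$-neck points. Now apply Lemma 3.3. $\square$

**Proposition 4.2.** *Let $\lambda^0$ and $\lambda^+$ run over the low eigenvalues of $\Delta_A^0$ and $\Delta_A^+$. For every $\varepsilon>0$,*
$$
\Bigl|\log T-\frac h3\Bigl(k\log\frac1\ell+S\Bigr)-\frac12\sum\log\lambda^0+\frac12\sum\log\lambda^+\Bigr|\le\varepsilon n+C_\varepsilon k.
$$

*Proof.* The Mellin transform formula for the zeta functions gives
$$
2\log T=\int_0^1\!\!\int_X\bigl(q+\tfrac h3\rho_A\bigr)\frac{dt}t+\int_1^\infty\bigl(\operatorname{Tr}e^{-t\Delta_A^+}-\operatorname{Tr}e^{-t\Delta_A^0}\bigr)\frac{dt}t+O(k).
$$
By Lemma 4.1, the first term equals $\frac h3\int_X\rho_A\log r^{-2}$ up to the permitted error. By (2.3), the second equals $\sum\log\lambda^0-\sum\log\lambda^+ +O(1)$. $\square$

**4.2. The zero modes.** Let $\pi$ be the spectral projection of $D_A^*D_A$ for the interval $[0,1]$. Its range is $\ker D_A\oplus D_A^*H_{\rm low}$, where $H_{\rm low}$ is spanned by the low eigensections of $\Delta_A$. Its rank is $4hk+O(1)$.

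**Lemma 4.3.** *For every $\varepsilon>0$, we have $\operatorname{Tr}(\sigma\pi)\ge4hS-\varepsilon n-C_\varepsilon k$.*

*Proof.* Let $I_A(t)=\operatorname{Tr}(\sigma e^{-tD_A^*D_A})-\operatorname{Tr}(\sigma e^{-t\Delta_A})$. By the local index theorem [Gi], $I_A(t)-I_\Theta(t)\to4hS$ as $t\to0$. Cyclicity of the trace gives $I_A'(t)=-\int_X\langle d\sigma,Y_A\rangle$. Since $|d\sigma|\le C/r$, Lemma 4.1 shows that $I_A(1)-I_\Theta(1)$ equals $4hS$ up to the permitted error.

The terms $I_\Theta(1)$ and $\operatorname{Tr}(\sigma e^{-\Delta_A})$ are bounded by $C\int_X\sigma\le C$. If $\varphi_j$ are orthonormal eigensections of $\Delta_A$, then
$$
\operatorname{Tr}(\sigma e^{-D_A^*D_A})-\operatorname{Tr}(\sigma\pi)=\sum_j\frac{e^{-\lambda_j}-\mathbf 1_{\lambda_j\le1}}{\lambda_j}\int_X\sigma|D_A^*\varphi_j|^2.
$$
The coefficients are bounded in modulus by $Ce^{-\lambda_j}$. Interior estimates for the bounded kernel of $e^{-\Delta_A/2}$ give $\sum e^{-\lambda_j}|D_A^*\varphi_j|^2\le Cr^{-2}$. Finally, $\int_X\sigma r^{-2}\le C\sqrt n$ by (3.3). $\square$

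**Lemma 4.4.** *Let $w=e^{-2\beta\sigma}$. On the range of $\pi$, we have $\det(\pi w\pi)^{1/2}\preceq e^{-4h\beta S}$.*

*Proof.* **Step 1.** *Decay of the kernel of $\pi$.* We have $\pi=1-D_A^*\Gamma D_A$, where $\Gamma=\Delta_A^{-1}\mathbf 1_{\Delta_A>1}$. The operator $\Gamma-\int_0^1e^{-t\Delta_A}dt$ has bounded kernel, so (2.2) gives $|\Gamma(x,y)|\le C\operatorname{dist}(x,y)^{-2}$. Off the diagonal, the kernel of $\Delta_A\Gamma$ is bounded.

Fix $y$ and a unit vector $v$ in the fibre at $y$, and put $\varphi=\Gamma D_A(\delta_yv)$. The interior gradient estimate in the variable $y$ shows that, for $\operatorname{dist}(x,y)\ge r(y)$,
$$
|\varphi(x)|\le Cr(y)^{-1}\operatorname{dist}(x,y)^{-2},\qquad|\Delta_A\varphi(x)|\le Cr(y)^{-1}.
$$
Away from $y$ we have $\pi(\cdot,y)v=-D_A^*\varphi$. By (2.1), Caccioppoli's inequality for $\Delta_A$ holds with a constant independent of $A$. Hence, for $R\ge2r(y)$,
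$$
\int_{R\le\operatorname{dist}(x,y)\le2R}|\pi(x,y)|^2dx\le Cr(y)^{-2}R^{-2}.
$$
Interior estimates for forms in the range of $\pi$ also give $\int_X|\pi(x,y)|^2dx=\operatorname{tr}\pi(y,y)\le Cr(y)^{-4}$. Now $w(x)/w(y)\le C(1+\operatorname{dist}(x,y)/r(y))^{2\beta}$, and $\beta<1$. Summing over dyadic values of $R$, we obtain
$$
\operatorname{Tr}(\pi w\pi w^{-1})=\iint\frac{w(x)}{w(y)}|\pi(x,y)|^2\le C\int_Xr^{-4}=Cn.
$$

**Step 2.** *The determinant.* The rank of $\pi$ is at most $Ck$. Step 1, the inequality of the arithmetic and geometric means, and (2.4) give
$$
\det(\pi w\pi)\det(\pi w^{-1}\pi)\preceq1.
$$
Jensen's inequality, applied to each vector in an orthonormal eigenbasis of $\pi w^{-1}\pi$, gives $\log\det(\pi w^{-1}\pi)\ge2\beta\operatorname{Tr}(\sigma\pi)$. Now use Lemma 4.3. $\square$

**4.3. Comparison of volume elements.** We write $\operatorname{vol}$ for the volume of the parallelepiped spanned by a list of vectors. For one-forms, note that $\|\alpha\|_{\tilde g}^2=\int_Xr^{-2}|\alpha|^2$.

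**Proposition 4.5.** *On $M(\mathbf p)$ we have $d\mu\preceq\ell^{bk}e^{-(4\beta-1/3)hS}\,\omega\,d\tilde V$.*

*Proof.* Let $\alpha_1,\dots,\alpha_d\in\ker d_A^+$ be $\tilde g$-orthonormal and $\tilde g$-orthogonal to $\operatorname{im}d_A$. Let $m=\dim H_{\rm low}$, and let $\pi_{\rm low}$ be the orthogonal projection onto $H_{\rm low}$. For any smooth $\varphi_1,\dots,\varphi_m$, we have $\pi D_A^*\varphi_j=D_A^*\pi_{\rm low}\varphi_j$. Therefore
$$
\frac{dV}{d\tilde V}\,\prod_{\lambda\ {\rm low}}\lambda^{1/2}\ \operatorname{vol}(\pi_{\rm low}\varphi_j)=\operatorname{vol}(\pi\alpha_i,\pi D_A^*\varphi_j).
$$
The right side is the modulus of the determinant of the pairings between the forms $\alpha_i,D_A^*\varphi_j$ and an orthonormal basis of the range of $\pi$. We insert $w^{-1/2}$ and $w^{1/2}$ in these pairings, and use $w^{-1}\le\ell^2r^{-2}$. This bounds the right side by
$$
\det(\pi w\pi)^{1/2}\,\ell^{d+m}\prod_j\|D_A^*\varphi_j\|_{\tilde g}.\tag{4.1}
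$$

We now choose the $\varphi_j$. Let $\xi_1,\dots,\xi_{m'}$ be $\tilde g$-orthonormal eigensections for the eigenvalues $\nu_j\le c_1n^{-3}$, and let $\xi$ be a $\tilde g$-unit vector in their span. Since $r\le1$, the $L^2$ norms of sections and one-forms for $g$ are at most those for $\tilde g$. If $c_1$ is small, Lemma 3.4(a) applied to $|\xi|$ gives $\|\xi\|_g\ge cn^{-1/2}$. Also,
$$
\|(1-\pi_{\rm low})\xi\|_g\le\|d_A\xi\|_g\le c_1^{1/2}n^{-3/2}.
$$
So we may fix $c_1$ such that $\|\pi_{\rm low}\xi\|_g\ge cn^{-1/2}$. In particular, $m'\le m$.

Take $\varphi_j=\xi_j$ for $j\le m'$. Let the remaining $\varphi_j$ be an orthonormal basis of the orthogonal complement in $H_{\rm low}$ of the $\pi_{\rm low}\xi_j$. These remaining sections satisfy $|D_A^*\varphi_j|\le C/r$, so $\|D_A^*\varphi_j\|_{\tilde g}\le C\sqrt n$. Thus $\operatorname{vol}(\pi_{\rm low}\varphi_j)\ge n^{-C}$, and the product in (4.1) is at most $n^C\omega$. By Lemma 4.4,
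$$
\frac{dV}{d\tilde V}\prod_{\lambda\ {\rm low}}\lambda^{1/2}\preceq\ell^{4hk}e^{-4h\beta S}\omega.
$$
Each $\lambda^+$ is at least $e^{-\kappa k}$, so Proposition 4.2 gives $T\preceq\ell^{-hk/3}e^{hS/3}\prod_{\lambda\ {\rm low}}\lambda^{1/2}$. The result follows. $\square$

## 5. Volume in the rescaled metric

This Chapter is devoted to the proof of the following estimate.

**Theorem 5.1.** $\displaystyle\int_{M(\mathbf p)}\omega\,d\tilde V\preceq1$.

Distances, norms and adjoints are now defined by $\tilde g$, except in the proof of Lemma 5.4.

**5.1. Covering by small boxes.** A *$(C^m,\delta)$-box* is a set of the form
$$
\{[A_0+a]\in M(\mathbf p):\|a\|_{C^m}<\delta\},
$$
where $[A_0]\in M(\mathbf p)$ and the norm is defined using $A_0$.

**Lemma 5.2.** *For fixed $m$ and $\delta$, the number of $(C^m,\delta)$-boxes needed to cover $M(\mathbf p)$ is $\preceq1$.*

*Proof.* Given $\varepsilon$, we shall choose $\delta_1$ small, then $L$ large, and then $R$ large. Fix a cover of $X$ with bounded overlap by balls of a small fixed radius, such that the balls of half that radius also cover $X$.

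Given $A$, call a ball *good* if it contains an $R$-neck point, and *bad* otherwise. By Lemma 3.3, at most $C_Rk$ balls are bad. By (2.4), the number of possibilities for the set of bad balls is $\preceq1$. Fix one of them.

Choose a maximal $L$-separated set of centres of good balls, and call its points *hubs*. If $R$ is large, the ball of radius $5L$ about a hub lies in a piece of a neck of volume at most $CL$. The ball of radius $L/2$ has volume at least $cL$. So there are at most $Cn/L$ hubs, and each is within distance $3L$ of at most $C$ others.

The piece of neck is simply connected, and the charge of the whole neck tends to zero as $R\to\infty$. By Uhlenbeck compactness, if $R$ is large there is a trivialisation over the piece in which the connection form has $C^{m+2}$ norm at most $\delta_1/L$. Assign each good ball to a hub within distance $L$, and give it that hub's trivialisation. Use a radial gauge on each bad ball. We record the following data to within $\delta_1$.

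1. The connection forms on the bad balls, and the transition functions on overlaps involving a bad ball, in $C^{m+1}$. These are bounded in $C^{m+2}$, so the number of possible records is at most exponential in $k$.
2. For each pair of hubs within distance $3L$, the value at the first hub of the transition function between their trivialisations. There are at most $(C/\delta_1)^{Cn/L}$ possible records, and this is at most $e^{\varepsilon n}$ for large $L$.

On the ball of radius $2L$ about the first hub, the transition function in (2) is within $C_m\delta_1$ of its recorded value in $C^{m+1}$. Hence two connections with the same record have all their connection forms and transition functions within $C_m\delta_1$ of each other in $C^{m+1}$.

The trivialisations give local isomorphisms between the two bundles, and these differ on overlaps by $O(\delta_1)$. Their centre of mass, weighted by a partition of unity, is a global isomorphism. Under it the two connections differ by at most $C_m\delta_1$ in $C^m$, with $C_m$ independent of $L$ and $R$. It remains to take $\delta_1<\delta/C_m$. $\square$

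**5.2. Partial gauge fixing.** We cannot impose the Coulomb condition uniformly on a box, because $d_{A_0}^*d_{A_0}$ may have many small eigenvalues. We impose it modulo a space whose dimension is a small fraction of $n$. Write $d_0=d_{A_0}$.

**Lemma 5.3.** *For each $L\ge1$ there is a space $E$ of smooth sections of $\operatorname{ad}P$, of dimension $N\le C(n/L+1)$, with orthonormal coordinates $y_1,\dots,y_N$ and the following properties. Let $Q$ be the orthogonal projection onto $E^\perp$.*

(a) $\|y\|_{L^2_2}\le C\|y\|_{L^2}$ *for $y\in E$.*

(b) *If $\|a\|_{C^1}\le1/C_L$, then $Qd_0^*d_{A_0+a}:L^2_2\to E^\perp$ has a right inverse of norm at most $C_L$.*

(c) *Let $m\ge1$. For all sufficiently small $\delta'$, depending on $L$ and $m$, there is a $\delta>0$ such that the following holds. There is a smooth family of gauge transformations $u(a,y)$ close to the identity, defined for $\|a\|_{C^{m+1}}<\delta$ and $\max|y_i|<\delta'$, for which $a'=u^*(A_0+a)-A_0$ satisfies*
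$$
d_0^*a'\in E,\qquad\|a'\|_{C^0}\le C\delta',\qquad\|a'\|_{C^m}\le C_{L,m}\delta'.
$$
*For fixed $a$, the map $y\mapsto u$ is injective, and its derivative satisfies $\|u^{-1}\dot u\|_{L^2}\ge c\|\dot y\|_{L^2}$.*

*The constants $c$ and $C$ are independent of $L$ and $m$.*

*Proof.* **Step 1.** *Construction of $E$.* A maximal $L$-separated subset of $X$ has at most $C(n/L+1)$ points. About each point take a ball of fixed small radius, with normal coordinates and a radial gauge. Place a copy of a fixed bump function, with values in $[0,1]$, well inside each ball. Let $\chi$ be the sum of these functions.

On each ball, let $\Pi$ be multiplication by a cut-off function equal to $1$ near $\operatorname{supp}\chi$, followed by convolution with a polynomial approximate identity. Given $\tau>0$, we can choose the degree so that, on $\operatorname{supp}\chi$,
$$
\|\Pi\xi-\xi\|_{C^0}\le\tau\|\xi\|_{C^1({\rm ball})},\qquad\|\Pi\xi-\xi\|_{L^2}\le\tau\|\xi\|_{L^2_1({\rm ball})}.
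$$
Let $E$ consist of the sections which, on each ball, are $\chi$ times a polynomial of at most that degree. Choose an orthonormal basis ball by ball. The number $\tau$ will be independent of $L$, so the bound on $N$ and part (a) follow.

**Step 2.** *The operator $\mathcal K=d_0^*d_0+\chi\Pi$.* Let $\Delta\ge0$ be the scalar Laplacian. Every point is within distance $L$ of a bump. Lower bounds for the heat kernel therefore give $e^{-(\Delta+\chi)}1\le1-c_L$, and hence $(\Delta+\chi)^{-1}1\le C_L$. Also $(\Delta+\chi)^{-1}\chi=1$.

Suppose $\mathcal K\xi=f+\chi f'$. Kato's inequality and the maximum principle give
$$
\|\xi\|_{C^0}\le C_L\|f\|_{C^0}+\|f'\|_{C^0}+\tau\|\xi\|_{C^1}.
$$
We combine this with the local gradient estimate. For small $\tau$, independent of $L$, we obtain
$$
\|\xi\|_{C^1}\le C_L\|f\|_{C^0}+C\|f'\|_{C^0}.\tag{5.1}
$$
Thus $\mathcal K$, which has index zero, is invertible. By the Schauder estimates, its inverse from $C^{m-1,1/2}$ to $C^{m+1,1/2}$ has norm at most $C_{L,m}$.

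On each ball, $\|\xi\|_{L^2_1}^2\le C\int(|d_0\xi|^2+\chi|\xi|^2)$. For small $\tau$ it follows that
$$
\langle\mathcal K\xi,\xi\rangle\ge\tfrac12\int_X(|d_0\xi|^2+\chi|\xi|^2)\ge c_L\|\xi\|_{L^2}^2.
$$
So $\mathcal K^{-1}:L^2\to L^2_2$ has norm at most $C_L$. Its restriction to $E^\perp$ is a right inverse of $Qd_0^*d_0$, and (b) follows by perturbation.

**Step 3.** *The non-linear equation.* Put $u=\exp\xi$ and consider
$$
d_0^*a'+\chi\Pi\xi=y.\tag{5.2}
$$
Its linearisation in $\xi$ at the origin is $\mathcal K$. The implicit function theorem gives a solution within $C_{L,m}(\delta+\delta'^2)$ of $\mathcal K^{-1}y$ in $C^{m+1,1/2}$. We have $y=\chi f'$ with $|f'|\le C\delta'$, so (5.1) gives the bounds on $a'$.

Equation (5.2) determines $y$ from $\xi$, which proves injectivity. With $\zeta=u^{-1}\dot u$, differentiation gives $d_0^*d_{A_0+a'}\zeta+\chi\Pi\dot\xi=\dot y$. Pair this with $\dot y$, integrate by parts, and use (a). The result is $\|\dot y\|^2\le C\|\zeta\|\,\|\dot y\|$. $\square$

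**5.3. A right inverse.** Call an operator between Hilbert spaces *tame* if, for every $j$, the product of its $j$ largest singular values is at most $C^{n+j}$. Uniformly bounded operators are tame, and so are products of two tame operators. Sums of two tame operators are tame, since $s_{2j-1}(B+B')\le s_j(B)+s_j(B')$. We also use the following immediate fact.

(∗) If a square matrix of size at most $Cn$ has norm at most $C$ and determinant of modulus at least $C^{-n}$, then its inverse is tame.

**Lemma 5.4.** *For $[A]\in M(\mathbf p)$, the operator $d_A^+:L^2_1(\tilde g)\to L^2$ has a tame right inverse.*

*Proof.* In this proof we use the metric $g$. The $L^2$ norm of two-forms is the same for $g$ and $\tilde g$. Interior estimates give
$$
\|(d_A^+)^*\varphi\|_{L^2_1(\tilde g)}\le C\bigl(\|r^{-2}\varphi\|+\|\Delta_A^+\varphi\|\bigr).
$$
So it suffices to show that $r^{-2}(\Delta_A^+)^{-1}$ is tame on $L^2$.

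**Step 1.** *A potential of finite rank.* Partition $X$ into at most $C_\tau n$ sets $U_i\subset B(y_i,\tau r(y_i))$, where these balls have bounded overlap. Let $\pi_i$ be the orthogonal projection onto the sections which are supported in $U_i$ and constant there in a radial gauge. Put $V=B\sum r(y_i)^{-2}\pi_i$, with $B$ a constant. The Poincaré inequality gives
$$
\langle V\psi,\psi\rangle\ge\tfrac12B\|\psi/r\|^2-CB\tau^2\bigl(\|\nabla_A\psi\|^2+\|\psi/r\|^2\bigr).
$$
Let $H=\Delta_A^++V$. With $\psi=\varphi/r$, formula (2.1) gives
$$
\langle H\varphi,r^{-2}\varphi\rangle\ge\|\nabla_A\psi\|^2+\langle V\psi,\psi\rangle-C(1+B\tau)\|\psi/r\|^2.
$$
Fix $B$ large and then $\tau$ small, so that the right side is at least $\|r^{-2}\varphi\|^2$. Then $\|r^{-2}H^{-1}\|\le1$, and $VH^{-1}$ has norm at most $C$ and rank at most $Cn$.

We have $(\Delta_A^+)^{-1}=H^{-1}(1-VH^{-1})^{-1}$. By (∗), it remains to prove that
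$$
\det(1-VH^{-1})^{-1}=\det\bigl(1+V^{1/2}(\Delta_A^+)^{-1}V^{1/2}\bigr)\le C^n.\tag{5.3}
$$

**Step 2.** *The determinant.* Let $H_1=\Delta_A^++1$. Then
$$
(\Delta_A^+)^{-1}\le2H_1^{-1}+e^{\kappa k}\mathbf 1_{\Delta_A^+\le1},
$$
and $\log\det(1+\cdot)$ is monotone and subadditive on positive operators. In (5.3), the second term gives an operator of bounded rank and of norm at most $Ce^{\kappa k}\int_Xr^{-2}\le C^n$.

For the first term we use Rumin's proof of the Cwikel–Lieb–Rozenblum inequality [Ru]. Let $\mu_j>0$ be the $j$-th largest eigenvalue of $V^{1/2}H_1^{-1}V^{1/2}$. There are sections $\varphi_1,\dots,\varphi_j$, orthonormal for the form $\langle H_1\cdot,\cdot\rangle$, with $\langle V\varphi_i,\varphi_i\rangle\ge\mu_j$. Put $f=\sum|\varphi_i|^2$. Bessel's inequality and (2.3) give $\sum_i|\mathbf 1_{H_1\le t}\varphi_i(x)|^2\le Ct$. Therefore
$$
j=\int_0^\infty\sum_i\|\mathbf 1_{H_1>t}\varphi_i\|^2dt\ge\int_X\int_0^\infty\bigl(\sqrt f-\sqrt{Ct}\bigr)_+^2dt=c\int_Xf^2.
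$$
It follows that $j\mu_j\le C\int_Xr^{-2}f\le C\sqrt{nj}$. At most $Cn$ of the $\mu_j$ are non-zero, so $\sum\mu_j\le Cn$. This proves (5.3). $\square$

**5.4. The midpoint lemma.** The following statement takes the place of Bézout's theorem.

**Lemma 5.5.** *Given $K,c_2,\varepsilon>0$, there are $m\ge1$ and $\delta_*>0$ with the following property. Let $\Phi$ be holomorphic on the ball $\|a\|_{C^0}<c_2$ of complexified $\operatorname{ad}P$-valued one-forms, with $|\Phi|\le1$. Let $\mathcal Z$ be a set of forms with $\|a\|_{C^m}\le\delta_*$, such that*
$$
|\Phi(a)|\ge e^{-Kn}\quad(a\in\mathcal Z),\qquad\Phi\bigl(\tfrac12(a+a')\bigr)=0\quad(a,a'\in\mathcal Z,\ a\ne a').
$$
*Then $\#\mathcal Z\le e^{\varepsilon n}$.*

*Proof.* We may assume that $\mathcal Z$ is finite, with $N$ elements. Use a partition of unity for a cover by at most $Cn$ balls with bounded overlap, and expand each piece of a form in a cut-off Fourier series. This gives
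$$
a=\sum_{j\le Cn}\sum_{i\ge1}x_{ji}(a)\,e_{ji},
$$
where $e_{ji}$ is supported in the $j$-th ball. Normalise $e_{ji}$ to have $C^0$ norm $ci^{-2}$, with $c$ so small that $\|\sum x_{ji}e_{ji}\|_{C^0}\le c_2/2$ whenever all $|x_{ji}|\le1$. For $a\in\mathcal Z$ we then have
$$
|x_{ji}(a)|\le w_i:=C_{m,c_2}\,\delta_*\,i^{2-m/4}.
$$
For fixed $a'\in\mathcal Z$, expand $\Phi(\frac12(a+a'))$ as a power series in $x(a)$. By Cauchy's estimates,
$$
\Phi\bigl(\tfrac12(a+a')\bigr)=\sum_Ix(a)^Ic_I(a'),\qquad|c_I(a')|\le1,
$$
where $I$ runs over finitely supported multi-indices. The series converges absolutely if $\sum w_i<1$.

Regard both sides as matrices indexed by $\mathcal Z\times\mathcal Z$. The left side is diagonal, with singular values at least $e^{-Kn}$. The $I$-th term on the right has rank at most one and norm at most $Nw^I$. For $0<p\le1$, the sum of the $p$-th powers of the singular values is a subadditive function of a matrix [Mc]. Hence
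$$
Ne^{-pKn}\le N^p\sum_Iw^{pI}\le N^p\prod_{i\ge1}(1-w_i^p)^{-Cn}.
$$
Choose $p\le\frac12$ with $pK\le\varepsilon/4$. Then choose $m$ with $p(m/4-2)>1$. Finally, choose $\delta_*$ so small that the product is at most $e^{\varepsilon n/4}$. We obtain $N^{1/2}\le e^{\varepsilon n/2}$. $\square$

**5.5. Proof of Theorem 5.1.** Fix $0<\varepsilon<1$, and put $L=\varepsilon^{-2}$. We shall choose $m$, then $\delta'$, and then $\delta$ as in Lemma 5.3. Let $U$ be a $(C^{m+1},\delta)$-box centred at $A_0$.

**Step 1.** *Lifting the box.* Apart from a null set, $U$ is a countable disjoint union of Borel sets, each lying in the domain of a smooth local section $[A]\mapsto A_0+a$ with $\|a\|_{C^{m+1}}<\delta$. Lemma 5.3(c) then gives a map
$$
U\times(-\delta',\delta')^N\ni([A],y)\longmapsto a'.
$$
Let $\mathcal N$ be its image. The map is injective, because a parallel gauge transformation close to the identity is the exponential of a parallel section of $\operatorname{ad}P$, and so is trivial.

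The derivative in $y$ is $d_{A_0+a'}(u^{-1}\dot u)$. Modulo such forms, the derivative in $[A]$ is an isometry. By the min–max principle, the Jacobian is at least $c^N\prod_{j\le N}\nu_j^{1/2}$. Put $d'=d+N$. Then (3.5) gives
$$
\delta'^N\int_U\omega\,d\tilde V\le n^C(C/\varepsilon)^Ne^{\varepsilon n}\operatorname{Vol}_{d'}(\mathcal N).\tag{5.4}
$$

**Step 2.** *Coordinate projections.* Define
$$
\mathcal L_a\alpha=(d^+_{A_0+a}\alpha,\ Qd_0^*\alpha),\qquad\mathcal L_a:L^2_1\Omega^1\to L^2\Omega^+\oplus E^\perp.
$$
This operator has index $d'$. For $a\in\mathcal N$ it has a tame right inverse, with a constant depending only on $L$. Indeed, we solve for the first component by Lemma 5.4. We then correct the second by adding a form $d_{A_0+a}\xi$, using Lemma 5.3(b). In particular, $\ker\mathcal L_a$ has dimension $d'$, and it is the tangent space to $\mathcal N$.

Let $z=(z_1,\dots,z_M)$, with $M\le Cn$, be the mean values of the components of a form, in radial gauges, over the balls of a sufficiently fine cover. We normalise them so that $|z_i(\alpha)|\le\|\alpha\|_{C^0}$. Then $|z(\alpha)|\le C\|\alpha\|_{L^2}$. The Gårding and Poincaré inequalities, with Lemma 5.3(a), give
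$$
\|\alpha\|_{L^2_1}\le C\bigl(\|\mathcal L_a\alpha\|+|z(\alpha)|\bigr)\qquad(\|a\|_{C^0}\le1).\tag{5.5}
$$
The constants here are independent of $L$.

By (5.5) and the Cauchy–Binet formula, for each $a\in\mathcal N$ there is a set $I$ of $d'$ indices such that $z_I:\ker\mathcal L_a\to\mathbb R^{d'}$ has Jacobian at least $C^{-d'}\binom M{d'}^{-1/2}$. This holds for the $L^2_1$ norm, and therefore also for the $L^2$ norm. Let $\mathcal N_I$ be the set of $a\in\mathcal N$ for which a given $I$ has this property.

**Step 3.** *The fibres of $z_I$ on $\mathcal N_I$.* The operator $\mathcal M_a=(\mathcal L_a,z_I)$ has index zero and depends affinely on $a$. If $a\in\mathcal N_I$, it is invertible, and its inverse is tame by Step 2 and (∗). If $a$ and $a'$ are distinct points of one fibre, then $\mathcal M_{(a+a')/2}$ annihilates $a-a'$, because
$$
0=F^+_{A_0+a}-F^+_{A_0+a'}=d^+_{A_0+(a+a')/2}(a-a').
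$$

By (5.5), $\mathcal M_0$ is uniformly bounded below on $\ker z$. Since the index is zero, $\ker z$ and its image under $\mathcal M_0$ have the same codimension, which is at most $M$. Write $\mathcal M_a$ in block form with respect to these two spaces and their orthogonal complements. There is a constant $c_2$ such that the first diagonal block is uniformly invertible for all complex $a$ with $\|a\|_{C^0}<c_2$.

The Schur complement $\Sigma(a)$ of that block is a holomorphic square matrix, of size at most $M$ and norm at most $C$. It is singular exactly when $\mathcal M_a$ is. Otherwise $\Sigma(a)^{-1}$ is a block of $\mathcal M_a^{-1}$. Hence $\Phi=C^{-M}\det\Sigma$ satisfies the hypotheses of Lemma 5.5 on each fibre, with $K$ depending only on $L$.

We now take $m$ and $\delta_*$ from Lemma 5.5, and require that $C_{L,m}\delta'\le\delta_*$. Then every fibre has at most $e^{\varepsilon n}$ points.

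**Step 4.** *Conclusion.* The set $z_I(\mathcal N)$ lies in a cube of side $C\delta'$. The area formula, summed over $I$, gives
$$
\operatorname{Vol}_{d'}(\mathcal N)\le\binom M{d'}^{3/2}(C\delta')^{d'}e^{\varepsilon n}.
$$
We insert this in (5.4), and use (2.4) and $\delta'^{\,d'-N}\le1$. Since $d'\le Ck+C\varepsilon^2n$, we obtain
$$
\int_U\omega\,d\tilde V\le n^C(C/\varepsilon)^{Cd'}e^{C\varepsilon n}\le e^{C\varepsilon n+C_\varepsilon k}.
$$
Summing over the boxes of Lemma 5.2 proves the theorem. $\square$

## 6. The lower bound and final arguments

In §§6.1 and 6.2 we take $k$ large and use the metric $\ell^{-2}g$. Its volume is a fixed multiple of $k$, and its curvature is $O(\ell^2)$.

**6.1. An instanton with a spectral gap.**

**Proposition 6.1.** *For every sufficiently large $k$, there is an anti-self-dual connection $A$ of charge $k$ with $|F_A|\le C$ and $\Delta_A\ge c$.*

*Proof.* **Step 1.** *The bubbles.* For distinct points $v_0,\dots,v_j\in\mathbb R^4$, Jackiw, Nohl and Rebbi construct an $\mathrm{SU}(2)$ instanton of charge $j$ [J-N-R]. Its connection form is a constant linear function of $d\log\phi$, where $\phi=\sum|x-v_i|^{-2}$.

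Take the $v_i$ to be the vertices of a regular simplex, or of a cross-polytope, inscribed in the unit sphere. Then $\sum v_i=0$ and $\sum\langle x,v_i\rangle^2=\frac14(j+1)|x|^2$. Hence $\phi=j+1+O(|x|^3)$. Quaternionic inversion now gives instantons on $\mathbb R^4$ of charges $4$ and $7$. In a gauge near infinity, their connection forms are $O(|x|^{-4})$, with first derivatives $O(|x|^{-5})$.

Choose finitely many conjugates of a long-root subgroup $\mathrm{SU}(2)\subset G$ whose Lie algebras span $\mathfrak g$, and call them *colours*. Their common centraliser in $\mathfrak g$ is zero. Write $k=4k_1+7k_2$ with $0\le k_2\le3$. For suitable constants $c_3$ and $C_3$, choose $k_1+k_2$ points $x_i$ at mutual distances at least $4c_3$, and colour them so that every ball of radius $C_3$ contains all the colours. To do this, put one point of each colour near each point of a coarse net, and then add the other points one at a time.

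At each $x_i$, graft one of the two instantons onto $\Theta$. We dilate it by a small factor $\lambda$, embed it according to the colour of $x_i$, and cut it off between the radii $c_3/2$ and $c_3$. With $k_1$ copies of the first instanton and $k_2$ of the second, the result is a connection $A'$ of charge $k$. For $k$ large, depending on $\lambda$,
$$
|F_{A'}|\le C\lambda^{-2},\qquad|F^+_{A'}|\le C(\lambda^3+\ell^2)\le C\lambda^3.
$$
Until $\lambda$ is fixed below, all constants are independent of it.

**Step 2.** *The gap.* We claim that $H'=\nabla_{A'}^*\nabla_{A'}\ge c\lambda^2$. Let $\xi$ be a section of $\operatorname{ad}P$. Fix a ball of radius $C_3$, and let $\eta$ be the $L^2$ norm of $\nabla_{A'}\xi$ on the concentric ball of radius $3C_3$.

For $x_i$ in the smaller ball, let $\pi_i$ be the projection onto the orthogonal complement of the centraliser of its colour. This projection is parallel on $B(x_i,2c_3)$. The instantons are irreducible, so the range of $\pi_i$ has no parallel section on $B(x_i,C\lambda)$. By scaling, the $L^2$ norm of $\pi_i\xi$ on that ball is at most $C\lambda\eta$. The Sobolev–Poincaré inequality for $|\pi_i\xi|$ then bounds its $L^2$ norm on $B(x_i,2c_3)$ by $C\eta/\lambda$.

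Outside the balls $B(x_i,c_3)$ the connection is trivial. On that part of the ball of radius $2C_3$, the section $\xi$ is therefore within $C\eta$, in $L^2$, of a constant $\xi_0\in\mathfrak g$. So $|\pi_i\xi_0|\le C\eta/\lambda$ for every colour, and hence $|\xi_0|\le C\eta/\lambda$. The Poincaré inequality for $|\xi|$ now bounds the $L^2$ norm of $\xi$ on the original ball by $C\eta/\lambda$.

Summing over a cover proves the claim for $\operatorname{ad}P$. It also holds for $\Lambda^+\otimes\operatorname{ad}P$, since $\Lambda^+$ has local frames with connection forms $O(\ell^2)$.

Put $v(t)=\max\{t^{-2},k^{-1}\}$. The scalar heat kernel satisfies two-sided Gaussian bounds with prefactor $v(t)$. The kernel of $e^{-tH'}$ is bounded by $p_t(x,y)$ and, because of the gap, also by $Cv(t)e^{-c\lambda^2t}$. The geometric mean of these two bounds is at most $Ce^{-c\lambda^2t}p_{Ct}(x,y)$. Integrating in $t$, we obtain
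$$
|H'^{-1}(x,y)|\le CK(x,y),\qquad K=(\Delta+c_4\lambda^2)^{-1},\tag{6.1}
$$
where $\Delta$ is the scalar Laplacian and $c_4>0$.

**Step 3.** *Solving the equation.* We use a norm of the kind introduced by Taubes [T89]. Put $\|f\|_*=\sup K|f|$, and complete the smooth self-dual forms in this norm. If $\varphi=H'^{-1}f$, then $\|\varphi\|_{C^0}\le C\|f\|_*$ by (6.1). Applying $K$ to the identity
$$
2|\nabla_{A'}\varphi|^2=2\langle f,\varphi\rangle-\Delta|\varphi|^2
$$
gives $\bigl\||\nabla_{A'}\varphi|^2\bigr\|_*\le C\|f\|_*^2$.

Put $a=2(d_{A'}^+)^*\varphi$. By the Weitzenböck formula, the equation $F^+_{A'+a}=0$ becomes
$$
f+\mathcal R\varphi+(a\wedge a)^+=-F^+_{A'},
$$
where $\mathcal R$ is an endomorphism with $|\mathcal R|\le C\lambda^3$. Since $K1=(c_4\lambda^2)^{-1}$, we have $\|F^+_{A'}\|_*\le C\lambda$ and $\|\mathcal R\varphi\|_*\le C\lambda\|f\|_*$. For small $\lambda$, the contraction mapping theorem gives a solution with $\|f\|_*\le C\lambda$.

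The section $\varphi$ is a continuous $L^2_1$ solution of a semilinear elliptic system with quadratic growth in the gradient, so it is smooth. Let $B=\sup|\nabla_{A'}\varphi|$. The gradient estimate on balls of radius $s\le\lambda$ gives
$$
B\le C\lambda/s+Cs(B^2+\lambda^3).
$$
If $B\ge1/\lambda$, then taking $s$ to be a small constant multiple of $1/B$ gives a contradiction for small $\lambda$. Hence $B\le1/\lambda$, and elliptic estimates bound the curvature of $A=A'+a$ in terms of $\lambda$.

Finally, the Schur test shows that the operator $|a|K|a|$ has norm at most $\||a|^2\|_*\le C\lambda^2$ on $L^2$. Therefore
$$
\int_X|a|^2|\xi|^2\le C\lambda^2\int_X\bigl(|d|\xi||^2+c_4\lambda^2|\xi|^2\bigr)\le C\lambda^2\|\nabla_{A'}\xi\|^2.
$$
Now fix $\lambda$ so small that $\|\nabla_A\xi\|\ge\frac12\|\nabla_{A'}\xi\|$. Step 2 and (2.1) give $\Delta_A\ge c$ for large $k$. $\square$

**6.2. Deformations.** We next show that the connections near $A$ fill a large enough volume.

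**Proposition 6.2.** *For large $k$, the set of points of $M_k^*$ with $|F|\le C$ and $\Delta\ge c$ has $L^2$ volume at least $c^k$.*

*Proof.* Let $A$ be as in Proposition 6.1. The argument for (6.1) shows that $\Delta_A^{-1}$ is uniformly bounded on $C^0$. For a small fixed $\delta$, let
$$
\mathcal B=\{v\in\ker D_A:\|v\|_{C^0}\le\delta\}.
$$
For each $v\in\mathcal B$, the implicit function theorem gives a form $a(v)\in v+\operatorname{im}D_A^*$ with $d_A^*a=0$, $F^+_{A+a}=0$ and $\|a\|_{C^1}\le C\delta$. The connections $A+a$ have bounded curvature and a uniform spectral gap.

The derivative of this map satisfies $\|\dot a\|\ge\|\dot v\|$. By the gap,
$$
|\langle\dot a,d_{A+a}\xi\rangle|=|\langle\dot a,[a,\xi]\rangle|\le C\delta\|\dot a\|\,\|d_{A+a}\xi\|.
$$
So the map $\mathcal B\to M_k^*$ has Jacobian at least $2^{-d}$.

This map is at most $C^k$ to one. Indeed, any gauge transformation $u$ relating two members of the family satisfies $|\nabla_Au|\le C\delta$. Such transformations fall into $C^k$ classes of $C^0$ diameter at most $C\delta$. It is thus enough to show that two members related by $\exp\xi$, with $|\xi|\le C\delta$, are equal. Their difference is
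$$
d_A\xi+O\bigl(\delta(|\xi|+|d_A\xi|)\bigr),
$$
and it is orthogonal to $d_A\xi$. By the gap, $\xi=0$.

It remains to show that $\operatorname{Vol}\mathcal B\ge c^k$. Let $v$ be a standard Gaussian vector in $\ker D_A$. Its density is at most $1$, so it suffices to bound the probability of $\mathcal B$ from below. Cover $X$ by $Ck$ unit balls. On each ball, interior estimates bound the expected value of $\|v\|_{C^1}^2$ by a constant. By the Arzelà–Ascoli theorem, there is then a form on the ball from which $v$ differs by at most $\delta$ with probability at least $c$.

We now use two facts about symmetric convex sets and centred Gaussian measures. Translating such a set does not increase its measure [An]. So the event that $|v|\le\delta$ on a given ball has probability at least $c$. The measure of an intersection of such sets is at least the product of their measures [Ro]. So $\mathcal B$ has probability at least $c^{Ck}$. $\square$

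**6.3. Proofs of the main results.** We return to the metric $g$.

*Proof of Theorem 1.3.* (a) Since $\theta<b-4$, we can fix $\beta,\gamma<1$ and $\eta>0$ such that
$$
\gamma\bigl((4\beta-\tfrac13)h-\theta\bigr)=4+2\eta.
$$
By Proposition 4.5, Theorem 5.1 and (3.4),
$$
\int_{M(\mathbf p)}e^{\theta\operatorname{Ent}}d\mu\le e^{\varepsilon n+C_\varepsilon k}\,\ell^{bk}\,e^{-(4+2\eta)J}
$$
for every $\varepsilon>0$. Since $n\le C(k+J)$, we can fix $\varepsilon$ so that the right side is at most $C^k\ell^{bk}e^{-(4+\eta)J}$. Now sum over $\mathbf p$, using Lemma 3.2 and (3.1), and recall that $\ell=\ell_0k^{-1/4}$.

(b) For the metric $g$, the set in Proposition 6.2 has volume at least $c^k\ell^d$. On it, $|F|\le C\ell^{-2}$ and $\Delta\ge c\ell^{-2}>1$. After enlarging $C_0$, this set lies in $M(\emptyset)$, for which $n\le Ck$. Proposition 4.2 gives $T\ge c^k\ell^{-hk/3}$ there. Since $d=4hk+O(1)$, the set has measure at least $c^k\ell^{bk}$. $\square$

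*Proof of Theorem 1.1.* By (2.1), the hypothesis gives $\Delta_A^+\ge c$ for every anti-self-dual connection. Thus, for large $\kappa$, we have $M_k^\kappa=M_k^*$ for all $k\ge1$. Apply Theorem 1.3 with $\theta=0$. $\square$

*Proof of Corollary 1.2.* By Theorem 1.1, the $k$-th term of $Z(\Lambda)$ is at most $(C\Lambda^4/k)^{bk/4}$. For large $k$ it is at least $(c\Lambda^4/k)^{bk/4}$. Summing the upper bounds gives $\log Z\le C\Lambda^4$ for $\Lambda\ge1$. A single term, with $k$ a small multiple of $\Lambda^4$, gives $\log Z\ge c\Lambda^4$ for large $\Lambda$. Hence $Z$ has order $4/b$ as a function of $\Lambda^b$.

If $C'$ is large, the terms with $k\ge C'\Lambda^4$ have bounded sum, even after multiplication by $k$. If $c'$ is small, the terms with $k\le c'\Lambda^4$ have sum at most $Z(\Lambda)^{1/2}$ for large $\Lambda$. These two estimates give the bounds on the mean charge. $\square$
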